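\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\nb}{\nabla}
\newcommand{\I}{\infty}
\newcommand{\e}{\epsilon}
\newcommand{\de}{\delta}
\newcommand{\Lq}{\mathcal L^q}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\curl}{curl}

\title{Sharp local separation rates for non-unique Navier-Stokes flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how fast two solutions of the 3D Navier-Stokes equations with the same data can separate in a ball on which the data belongs to $L^3$. If the data lies globally in $L^{q,\I}$ with $2<q\le 3$, or in $L^2$ with $q=2$, the separation is $O(t^{q/2})$. This reaches the endpoint $t^{3/2}$ left open by Bradshaw and Phelps and improves the super-critical rates of Bradshaw and Hudson. Starting from the unstable self-similar solution of Hou, Wang and Yang, we then prove that the estimate is optimal for every $q\in[2,3]$, both in time and in the size of the data.
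\end{abstract}

\section{Introduction}

We study the Navier-Stokes equations
\begin{equation}\label{NS}
\partial_tu-\Delta u+u\cdot\nb u+\nb\pi=0;\qquad \nb\cdot u=0,
\end{equation}
for a velocity $u$ and a pressure $\pi$ on $\R^3\times(0,T)$, with divergence free data $u_0$. Jia and \v Sver\'ak \cite{JS1,JS2} proposed that Leray-Hopf solutions lose uniqueness through the instability of a self-similar solution. Albritton, Bru\'e and Colombo \cite{ABC} realized this scenario with a force. Hou, Wang and Yang \cite{HWY} realized it without one, by a computer-assisted proof which has since been formalized \cite{Lean}. Further unforced examples appear in \cite{BCL,CIJP,HQSZ}. It now makes sense to look for a two-sided answer to a question raised by Bradshaw and Phelps \cite{BP2}:
\begin{quote}
If the data is well behaved in a ball, how quickly can two solutions move apart there?
\end{quote}

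For discretely self-similar solutions, the rate $t^{3/2}$ away from the origin was found in \cite{BP1}. Without a scaling assumption, the main theorem of \cite{BP2} takes $u_0\in L^{3,\I}(\R^3)\cap L^p(B)$, where $B$ is a ball and $p>3$, and shows on a smaller ball $B'$ that
\begin{equation}\label{old}
\|u_1-u_2\|_{L^\I(B')}(t)\lesssim t^\sigma\qquad\text{for every }\sigma<3/2 .
\end{equation}
The constant depends on $u_0$ through these two norms. The authors expected the exponent $3/2$ to be optimal. Bradshaw and Hudson \cite{BH} later treated $u_0\in L^{q,\I}(\R^3)\cap L^\I(B)$, $2<q<3$, and obtained every $\sigma<1+\frac{q-2}{2(4-q)}$. We know of no matching lower bound in the literature.

We show that the sharp exponent is $q/2$ for the whole range $2\le q\le3$, and that the data need not be sub-critical in $B$. Write $\Lq=L^{q,\I}$ for $2<q\le3$ and $\mathcal L^2=L^2$. We use the solution class of \cite{BH}.

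\begin{definition}[Weak $\Lq$-solutions]
Let $u_0\in\Lq$ be divergence free. A distributional solution $(u,\pi)$ of \eqref{NS} with $\pi\in L^{3/2}_{\rm loc}$ is a weak $\Lq$-solution on $[0,T]$ if
\begin{itemize}
\item $\tilde u:=u-e^{t\Delta}u_0$ belongs to $L^\I(0,T;L^2)\cap L^2(0,T;\dot H^1)$ and is weakly continuous in $L^2$,
\item $\|\tilde u(t)\|_{L^2}\to0$ as $t\to0$,
\item $(u,\pi)$ satisfies the local energy inequality of \cite{CKN}.
\end{itemize}
\end{definition}

For $q=3$ this is the class of Barker, Seregin and \v Sver\'ak \cite{BSS} used in \cite{BP2}; see Remark \ref{rem.class}. It contains every suitable Leray-Hopf solution with data in $L^2\cap\Lq$. We measure the data near a point $x_0$ by the critical quantity
\[
\mathcal N(r_0)=\sup_{x\in B_{3/2}(x_0)}\ \sup_{0<r\le r_0}\Big(\frac1r\int_{B_r(x)}|u_0|^2\Big)^{1/2},\qquad 0<r_0\le\tfrac12 .
\]
For two solutions we always write $G=u_1\otimes u_1-u_2\otimes u_2$. Let $\Gamma(x)=(4\pi|x|)^{-1}$.

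\begin{theorem}[Separation rate]\label{thm.upper}
There is a universal $\e_0>0$ with the following property. Let $2\le q\le3$, $\|u_0\|_{\Lq}\le M$, and $\mathcal N(r_0)\le\e_0$ for some $r_0$. Then there is $T=T(q,M,r_0)>0$ such that any two weak $\Lq$-solutions with data $u_0$ satisfy
\begin{equation}\label{upper}
\|u_1-u_2\|_{L^\I(B_1(x_0))}(t)\le C_qM^q\,t^{q/2}
\end{equation}
at all times $t<T$ at which both are defined. If $\mathcal N(r)\to0$ as $r\to0$ then, uniformly in $B_1(x_0)$,
\begin{equation}\label{leading}
(u_1-u_2)(x,t)=-\nb_x\int_0^t\!\int_{|y-x_0|>5/4}\nb^2\Gamma(x-y):G(y,s)\,dy\,ds+o(t^{q/2}).
\end{equation}
\end{theorem}

Let $B=B_2(x_0)$. Both conclusions hold if $u_0\in L^3(B)$, with no size restriction, and \eqref{upper} holds if $u_0$ is small in $L^{3,\I}(B)$. For $p>3$ we have $\mathcal N(r)\lesssim r^{1-3/p}\|u_0\|_{L^p(B)}$, so we obtain \eqref{old} with $\sigma=3/2$. Our main result is that \eqref{upper} cannot be improved.

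\begin{theorem}[Optimality]\label{thm.lower}
There are constants $c_q,M_0>0$ for which the following hold. In each statement $u_0\in L^2$ is compactly supported and vanishes on $B_2(0)$, and the solutions are suitable Leray-Hopf solutions with data $u_0$.
\begin{enumerate}
\item[(i)] Let $2\le q\le3$ and $M>0$, with $M\ge M_0$ if $q=3$. For every sufficiently small $t$ there are $u_0$ with $\|u_0\|_{\Lq}\le M$ and solutions $u_1,u_2$ such that
\begin{equation}\label{lower}
\|u_1-u_2\|_{L^\I(B_{1/4}(0))}(t)\ge c_qM^q\,t^{q/2}.
\end{equation}
\item[(ii)] If $2<q<3$, a single such datum and a single pair satisfy \eqref{lower} along a sequence $t_k\to0$.
\item[(iii)] For every $\sigma>3/2$ there are a single $u_0\in L^{3,\I}$, times $t_k\to0$ and solutions $u_1^k,u_2^k$ with $t_k^{-\sigma}\|u^k_1-u^k_2\|_{L^\I(B_{1/4}(0))}(t_k)\to\I$.
\end{enumerate}
\end{theorem}

Thus \eqref{old} holds exactly for $\sigma\le3/2$, even if the constant may depend on $u_0$ in an arbitrary way. The restriction $M\ge M_0$ is needed because small $L^{3,\I}$ data has a unique solution. Theorem \ref{thm.lower} relies on the unstable profile of \cite{HWY}, recalled in Theorem \ref{thm.HWY}, whereas Theorem \ref{thm.upper} does not. We do not prove (ii) for $q=3$.

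By \eqref{leading}, a small and distant source of non-uniqueness acts at leading order through the trace-free part of $\iint G$. This tensor is familiar from the study of spatial asymptotics \cite{BV,DS}. It also carries the discrepancy between scales in the cascade of Hou, Qin, Song and Zhang \cite{HQSZ}. Their solutions are therefore natural candidates for (ii) with $q=3$, although we have not verified this.

\medskip\noindent\textbf{Discussion of the proof:}
For Theorem \ref{thm.upper} we do not compare the solutions with Picard iterates. We use instead that $G$ lies in $L^1$, although $u_i\otimes u_i$ need not. A pointwise comparison argument then absorbs the near field.

For Theorem \ref{thm.lower} the difficulty is that $\int G\,dx$ could be a multiple of the identity for a given non-unique pair. We show that a smooth change of the data always removes this degeneracy. A nearly planar perturbation first gives the two flows different energies on a plane in frequency space. A sudden strain turns this into a difference of total energies, and the work done by the strain is a trace-free component of $\iint G$. The strain is then produced without forcing, by a flow of very large scale. Finally we glue together many small copies of the resulting pair.

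\medskip\noindent\textbf{Organization:}
Section 2 collects a priori bounds. Theorems \ref{thm.upper} and \ref{thm.lower} are proved in Sections 3 and 4.

\section{Preliminaries}

We write $\|\cdot\|_r$ for the norm of $L^r(\R^3)$, $\ip\cdot\cdot$ for the $L^2$ pairing, and $\PP$ for the Leray projection. A subscript $\sigma$ on a space indicates divergence free fields. The kernel $K_t$ of $e^{t\Delta}\PP\nb\cdot$, like that of $\nb e^{t\Delta}\PP$, obeys the Oseen bound \cite{Tsai}
\begin{equation}\label{oseen}
|K_t(x)|\lesssim k_t(x):=(|x|+\sqrt t)^{-4},\qquad \|k_t\|_1=Ct^{-1/2}.
\end{equation}

We use two known properties of weak $\Lq$-solutions. They are classical for $q=2$; for $q>2$ see \cite{BSS}, \cite[Section 1.2]{BH} and \cite{BT}. First, the solutions are mild and we may take $\pi=R_iR_j(u_iu_j)$. In particular, the difference $w=u_1-u_2$ of two solutions with the same data satisfies
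\begin{equation}\label{mild}
w(t)=-\int_0^tK_{t-s}*G(s)\,ds .
\end{equation}
Second, if $V_0\in L^4_\sigma$, $u_0-V_0\in L^2$, $V=e^{t\Delta}V_0$ and $y=u-V$, then
\begin{equation}\label{split}
\|y(t)\|_2^2+2\int_0^t\|\nb y\|_2^2\le\|y(0)\|_2^2+2\int_0^t\big(\|\nb V\|_\I\|y\|_2^2+\|V\|_4^2\|\nb y\|_2\big)\,ds .
\end{equation}
This is the usual perturbed energy inequality after one integration by parts.

The first lemma uses Calder\'on's splitting \cite{Cal}, as do \cite{BSS,BH}. The first bound in \eqref{energy} is due to \cite{BSS} when $q=3$. For $q<3$ we gain over \cite{BH} by using the Lipschitz norm of $V$.

\begin{lemma}\label{lem.L1}
Let $2\le q\le 3$ and $\|u_0\|_{\Lq}\le M$. Any two weak $\Lq$-solutions with data $u_0$ satisfy
\begin{equation}\label{energy}
\|\tilde u_i(t)\|_2^2\le C_qM^qt^{\frac q2-1},\qquad \|G(t)\|_1\le C_qM^qt^{\frac q2-1},\qquad \|w(t)\|_1\le C_qM^qt^{\frac{q-1}2}.
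\end{equation}
\end{lemma}

\begin{proof}
Fix $t$, and let $N=t^{-1/2}$ and $f=u_0\mathbf 1_{\{|u_0|\le N\}}$. Then
\[
\|u_0-f\|_2^2\lesssim_qM^qN^{2-q},\qquad \|f\|_4^4\lesssim M^qN^{4-q}.
\]
Take $V_0=\PP f$ in \eqref{split}. By \eqref{oseen}, $\|\nb V(s)\|_\I\lesssim Ns^{-1/2}$, and the integral of this over $(0,t)$ is a universal constant. Young's and Gr\"onwall's inequalities give
\begin{equation}\label{ybound}
\sup_{s\le t}\|y(s)\|_2^2+\int_0^t\|\nb y\|_2^2\lesssim_qM^qN^{2-q}.
\end{equation}
Since $\tilde u=y-e^{s\Delta}y(0)$, the first bound follows.

Now put $V'=e^{s\Delta}f$ and $y_i'=u_i-V'$. For $s\le t$ we have $|V'|\le N$, $\|y_i'\|_2^2\lesssim_qM^qN^{2-q}$ and
\begin{equation}\label{Gsplit}
G=V'\otimes w+w\otimes V'+y_1'\otimes y_1'-y_2'\otimes y_2'.
\end{equation}
As $V'\in L^\I_t(L^4\cap L^\I)$ and $w\in L^\I_tL^2$, we have $G\in L^\I_t(L^1+L^{4/3})$. By \eqref{mild}, $w$ lies in the same space. Returning to \eqref{Gsplit}, we see that $G\in L^\I_tL^1$. Now \eqref{mild} and \eqref{Gsplit} give
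\[
\|G(s)\|_1\le C_qM^qN^{2-q}+CN\int_0^s(s-s')^{-1/2}\|G(s')\|_1\,ds',\qquad s\le t.
\]
Because $N\sqrt t=1$, the singular Gr\"onwall inequality yields the second bound. The third follows from \eqref{mild}.
\end{proof}

\begin{remark}\label{rem.class}
For $q=3$, the definition in \cite{BSS} asks for the energy inequality for $\tilde u$ from time $0$. The local energy inequality gives it from almost every positive time. By \eqref{energy}, its integrand is $O(s^{-1/4}\|\nb\tilde u\|_2)$, so the initial time can be sent to $0$. The converse inclusion is noted in \cite{BH}.
\end{remark}

The second lemma is local smoothing for critical data, a topic developed in \cite{BaPr,KMT1,KMT2} after \cite{JS1}. We need the constant to be small, so we include a proof. It follows the iteration over scales of Kang, Miura and Tsai \cite{KMT2}.

\begin{lemma}\label{lem.smooth}
There are universal $\e_1,C>0$ such that, if $\|u_0\|_{\Lq}\le M$, $0<\e\le\e_1$ and $\mathcal N(r_0)\le\e$, then every weak $\Lq$-solution satisfies $|u|\le C\e t^{-1/2}$ in $B_{3/2}(x_0)$ for $0<t<T(q,M,r_0,\e)$.
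\end{lemma}

\begin{proof}
All balls are centered at a fixed $x\in B_{3/2}(x_0)$. For $\mu\in(0,1)$ and $r\le r_0$ let
\[
I_r=(0,\min\{\mu r^2,T\}),\qquad D(r)=r^{-2}\int_{I_r}\int_{B_r}\big(|u|^3+|\pi|^{3/2}\big).
\]
The data is attained in $L^2_{\rm loc}$, so the local energy inequality gives
\[
\frac1r\Big(\sup_{I_r}\int_{B_{r/2}}|u|^2+\int_{I_r}\int_{B_{r/2}}|\nb u|^2\Big)\lesssim\e^2+D(r)^{2/3}+D(r).
\]
Suppose $D(r)\le1$. The embedding of the energy space in $L^{10/3}_{t,x}$ and H\"older's inequality give $r^{-2}\int_{I_r}\int_{B_{r/2}}|u|^3\lesssim\mu^{1/10}(\e^3+D(r))$. In $B_{r/2}$, the pressure is $R_iR_j(u_iu_j\mathbf 1_{B_{r/2}})$ plus a harmonic function. Hence, for $\theta\le1/4$,
\[
D(\theta r)\le C\theta D(r)+C\theta^{-2}\mu^{1/10}\big(\e^3+D(r)\big)\le\tfrac12\big(D(r)+\e^3\big),
\]
once $\theta$ and then $\mu$ are fixed as small universal constants.

By \eqref{ybound} with $N=1$, for $t\le1$ the velocity is bounded in $L^{10/3}_{t,x}+L^4_{t,x}$ and the pressure in $L^{5/3}_{t,x}+L^2_{t,x}$, in terms of $q$ and $M$. So we can choose $T=T(q,M,r_0,\e)\le\mu r_0^2$ with $D(r_0)\le\e^3$. By induction, $D(r)\le\theta^{-2}\e^3$ for all $r\le r_0$. For $t<T$, the choice $r=\sqrt{t/\mu}$ gives
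\[
t^{-1}\int_0^t\int_{B_{\sqrt t}}\big(|u|^3+|\pi|^{3/2}\big)\lesssim\e^3 .
\]
The $\e$-regularity criterion (\cite{CKN}, \cite[Chapter 15]{RRS}) states that, if the left side is at most $\eta^3$ with $\eta$ small, then $|u|\le C\eta t^{-1/2}$ on $B_{\sqrt t/2}\times(3t/4,t)$. The lemma follows.
\end{proof}

\section{Proof of Theorem \ref{thm.upper}}

Let $x_0=0$. By Lemma \ref{lem.smooth}, $|G|\le C\e_0t^{-1/2}|w|$ on $B_{3/2}\times(0,T)$. Put $g=|G|\mathbf 1_{B_{3/2}^c}$ and
\[
\mathcal Tf(t)=\int_0^ts^{-1/2}k_{t-s}*f(s)\,ds,\qquad F(t)=\int_0^t(t/s)^{1/4}\,k_{t-s}*g(s)\,ds .
\]
Then \eqref{mild} gives, on all of $\R^3\times(0,T)$,
\begin{equation}\label{compare}
|w|\le CF+C\e_0\mathcal T|w|.
\end{equation}
The operator $\mathcal T$ preserves order and is bounded on $L^\I(0,T;L^2)$ with a universal norm.

We claim that $\mathcal TF\le CF$. The function $\sqrt t\,k_t$ is comparable to the Poisson kernel at height $\sqrt t$. The semigroup property of that kernel gives $k_a*k_b\lesssim(a+b)^{1/2}(ab)^{-1/2}k_{a+b}$. Therefore
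\[
\mathcal TF(t)\lesssim\int_0^ts^{-1/4}(t-s)^{1/2}\Big[\int_s^t\frac{d\tau}{\tau^{1/4}(t-\tau)^{1/2}(\tau-s)^{1/2}}\Big]\,k_{t-s}*g(s)\,ds .
\]
Since $\tau\ge\tau-s$, the bracket is at most $C(t-s)^{-1/4}$. This proves the claim.

Take $\e_0$ small and iterate \eqref{compare}. The remainder $(C\e_0\mathcal T)^n|w|$ tends to zero in $L^\I_tL^2$, and we obtain $|w|\le CF$. For $x\in B_{5/4}$, Lemma \ref{lem.L1} now gives
\[
|w(x,t)|\lesssim\int_0^t(t/s)^{1/4}\|G(s)\|_1\,ds\lesssim_qM^qt^{q/2},
\]
which contains \eqref{upper}.

If $\mathcal N(r)\to0$, Lemma \ref{lem.smooth} shows that $\sqrt t\,\|u_i(t)\|_{L^\I(B_{3/2})}\to0$. Hence $G=o(t^{(q-1)/2})$ on $B_{5/4}$, and this region contributes $o(t^{q/2})$ to \eqref{mild}. For $|x|\ge1/4$ we have $K_t(x)=\nb^3\Gamma(x)+O(t)$ uniformly. With the bound on $\|G\|_1$, this gives \eqref{leading}. \qed

\section{Proof of Theorem \ref{thm.lower}}

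Our starting point is the following result. The regularity of the profile is established in \cite[Section 2]{HWY} and is also recorded in \cite[Section 3.1]{Lean}.

\begin{theorem}[Unstable profile {\cite[Theorem 2]{HWY}}]\label{thm.HWY}
There are a divergence free, $(-1)$-homogeneous $\bar a\in C^\I(\R^3\setminus\{0\})$ and a field $U$ with $U-e^\Delta\bar a\in H^k_\sigma$ for all $k$, such that $\bar u=t^{-1/2}U(x/\sqrt t)$ solves \eqref{NS} and
\[
\mathcal AZ=\Delta Z+\tfrac12Z+\tfrac12y\cdot\nb Z-\PP(U\cdot\nb Z+Z\cdot\nb U)
\]
has an eigenvalue $\lambda>0$ with an eigenfunction $W\in H^1_\sigma$.
\end{theorem}

Parabolic smoothing gives $W\in H^k$ for all $k$. On $L^2_\sigma$, the operator $e^{\mathcal A}$ is a compact perturbation of one of norm at most $e^{-1/4}$ \cite{JS2,HWY,Lean}. So, for every sufficiently small $\de>0$, the semigroup generated by $\mathcal A-\de$ has an exponential dichotomy, as does its adjoint. Fix such a $\de<\min\{\lambda,1/4\}$ and put $\kappa=\frac12+2\de<1$.

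By similarity variables we mean $y=x/\sqrt t$ and $\tau=\log t$, with velocities multiplied by $t^{1/2}$ and forces by $t^{3/2}$. We write $f_\ell=\ell^{-1}f(\cdot/\ell)$. All pressure gradients below belong to $L^2$ at positive times.

\subsection{Persistence of non-uniqueness}

Instability is turned into non-uniqueness in \cite{JS2,ABC,HWY} by semigroup methods. We need a version that tolerates unbounded drifts and can be localized. We therefore encode the dichotomy in an indefinite Lyapunov form with a compactly supported finite rank part. Finite rank corrections of the energy are used, for other purposes, in \cite{HWY,CIJP}. For $\psi\in C^\I_{c,\sigma}$ let
\[
\mathcal D\psi=\Delta\psi-(1+\de)\psi-\tfrac12y\cdot\nb\psi+U\cdot\nb\psi-(\nb U)^T\psi ,
\]
so that $\PP\mathcal D\psi=(\mathcal A^*-\de)\psi$.

\begin{lemma}\label{lem.form}
There are $R\ge1$, finitely many $\psi_l\in C^\I_{c,\sigma}(B_R)$ and signs $\e_l$ such that $|\nb U|\le\frac1{16}$ outside $B_R$ and, for all divergence free $Z\in H^1(B_{2R})$,
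\begin{equation}\label{form}
\int_{B_R}|\nb U||Z|^2+\sum_l\e_l\ip Z{\psi_l}\ip Z{\mathcal D\psi_l}\le\tfrac1{16}\|Z\|^2_{H^1(B_{2R})}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\eta>0$ and suppose first that $Z\in H^1_\sigma(\R^3)$. Multiplication by $|\nb U|^{1/2}$ is compact from $H^1$ to $L^2$. Hence there are finitely many $e_j\in C^\I_{c,\sigma}$ with
\[
\int|\nb U||Z|^2\le\eta\|Z\|_{H^1}^2+\sum_j\ip Z{e_j}^2\le\eta\|Z\|_{H^1}^2+2\sum_j\big(\ip Z{e_j^s}^2+\ip Z{e_j^u}^2\big),
\]
where $e^s_j,e_j^u$ are the stable and unstable parts of $e_j$ for $\mathcal B=\mathcal A^*-\de$. With $\phi^{s,u}(\tau)=e^{\tau\mathcal B}e_j^{s,u}$,
\[
\ip Z{e_j^s}^2=-2\int_0^\I\ip Z{\phi^s}\ip Z{\mathcal B\phi^s}\,d\tau,\qquad
\ip Z{e_j^u}^2=2\int_{-\I}^0\ip Z{\phi^u}\ip Z{\mathcal B\phi^u}\,d\tau .
\]
These orbits are continuous and decay exponentially in the graph norm of $\mathcal B$.

The space $C^\I_{c,\sigma}$ is a core for $\mathcal B$. Indeed, it is dense in the divergence free Schwartz fields, these are invariant under the semigroup generated by $\Delta-\frac12y\cdot\nb$, and the terms containing $U$ have relative bound zero. We may thus replace the integrals by finite Riemann sums, and the values of $\phi^{s,u}$ by elements of $C^\I_{c,\sigma}$, with an error of at most $\eta\|Z\|_2^2$. For large $R$ this gives \eqref{form} with right side $2\eta\|Z\|^2_{H^1(\R^3)}$.

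The left side of \eqref{form} depends only on $Z|_{B_R}$. A cutoff and a Bogovskii correction extend this restriction to a field in $H^1_\sigma(\R^3)$ of norm at most $C_0\|Z\|_{H^1(B_{2R})}$, with $C_0$ independent of $R\ge1$. Take $\eta=(32C_0^2)^{-1}$.
\end{proof}

On $L^2$ define
\[
Q(Z)=\|Z\|_2^2+\sum_l\e_l\ip Z{\psi_l}^2 .
\]
Let $H_-\subset\operatorname{span}\{\psi_l\}$ be the negative spectral subspace of $Q$, and $P_-$ the orthogonal projection onto it. Then $Q$ is negative definite on $H_-$ and non-negative on $\ker P_-$. Let $X\subset C((0,T];H^1_\sigma)$ and $Y$ be the spaces with norms
\begin{align*}
\|z\|_X^2&=\sup_{0<t\le T}t^{-\kappa}\big(\|z\|_2^2+t\|\nb z\|_2^2\big)+\int_0^Tt^{-\kappa}\big(t^{-1}\|z\|_2^2+\|\nb z\|_2^2+t\|\nb^2z\|_2^2\big)\,dt,\\
\|f\|_Y^2&=\int_0^Tt^{1-\kappa}\|f\|_2^2\,dt .
\end{align*}
Agmon's inequality $\|z\|_\I^2\lesssim\|\nb z\|_2\|\nb^2z\|_2$ gives
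\begin{equation}\label{bilinear}
\|z\cdot\nb z'\|_Y\lesssim T^\de\|z\|_X\|z'\|_X .
\end{equation}

\begin{lemma}\label{lem.inverse}
Let $T\le T_1$, and let $g$ be divergence free with
\begin{equation}\label{close}
\sqrt t\,\|g-\bar u\|_{L^\I(B_1)}+t\|\nb(g-\bar u)\|_\I\le\Lambda t^{\de/2},\qquad0<t\le T.
\end{equation}
There is a linear map $\mathcal R_g:Y\to X$ of norm at most $C$ such that $z=\mathcal R_gf$ solves
\begin{equation}\label{linear}
\partial_tz-\Delta z+g\cdot\nb z+z\cdot\nb g+\nb\pi=f .
\end{equation}
If $\|f\|_Y\le c$, then \eqref{linear} with right side $-f-z\cdot\nb z$ has a solution with $\|z\|_X\le C\|f\|_Y$. The constants $c,C$ depend only on $\de,\Lambda,T_1$.
\end{lemma}

\begin{proof}
In \eqref{linear}, $\nb\pi=(I-\PP)(f-2z\cdot\nb g)$. So for $t\ge s>0$ the equation is a bounded perturbation of a heat equation with Lipschitz drift. It is well posed in $L^2_\sigma$, and its $L^2$ and $H^1$ energy estimates involve $g$ only through $\|\nb g\|_\I\lesssim t^{-1}$.

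Let $Z,F$ denote $z,f$ in similarity variables. For $t\le(2R)^{-2}$, \eqref{close} gives
\begin{align*}
\tfrac12\partial_\tau\|Z\|_2^2&\le-\|\nb Z\|_2^2-\tfrac14\|Z\|_2^2+\int\big(|\nb U|+\Lambda t^{\de/2}\big)|Z|^2+\ip FZ,\\
(\partial_\tau-\de)\ip Z{\psi_l}&=\ip Z{\mathcal D\psi_l}+O\big(\Lambda t^{\de/2}\|Z\|_{L^2(B_R)}\big)+\ip F{\psi_l}.
\end{align*}
By Lemma \ref{lem.form}, for $t\le t_0:=\min\{T,c(\de,\Lambda)\}$,
\begin{equation}\label{lyap}
\partial_\tau Q(e^{-\de\tau}Z)\le e^{-2\de\tau}\big(-\tfrac18\|Z\|_{H^1}^2+C\|F\|_2^2\big).
\end{equation}
On $[s,t_0]$ impose the conditions $Z(\log s)\in H_-$ and $P_-Z(\log t_0)=0$. Then $Q\le0$ at the first time and $Q\ge0$ at the second, so \eqref{lyap} implies
\begin{equation}\label{apriori}
\int_s^{t_0}t^{-\kappa}\big(t^{-1}\|z\|_2^2+\|\nb z\|_2^2\big)\,dt\le C\|f\|_Y^2 .
\end{equation}
For $f=0$ this shows that $Z(\log s)\mapsto P_-Z(\log t_0)$ is injective on the finite dimensional space $H_-$, hence bijective. The two-point problem thus has a unique solution, linear in $f$.

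Extend this solution by zero to $(0,s)$, and let $s\to0$ along a sequence for which the solution operators converge weakly. We get a solution on $(0,t_0]$, linear in $f$, which satisfies \eqref{apriori} with $s=0$. Continue it forward to $T$. The energy estimates on the intervals $[t/2,t]$ bound the remaining parts of $\|z\|_X$. The nonlinear statement follows from \eqref{bilinear} by contraction.
\end{proof}

A \emph{background} is a divergence free field $\beta$ on $\R^3\times[0,T]$ with $\beta(0,t)=0$ whose spatial derivatives of every positive order are bounded and continuous. An \emph{admissible $\beta$-flow} is a solution of
\begin{equation}\label{NSb}
\partial_tv-\Delta v+(v+\beta)\cdot\nb v+v\cdot\nb\beta+\nb\pi=0,\qquad\nb\cdot v=0,
\end{equation}
of the form $v=\bar u+e^{t\Delta}(a-\bar a)+z$. Here $z\in X$, the datum $a$ is divergence free and compactly supported, and $a-\bar a\in C^\I(\R^3)$. A \emph{$\beta$-pair} consists of two admissible $\beta$-flows with the same datum.

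An admissible flow lies in $C([0,T];L^2)$ and satisfies $\|\nb(v-\bar u)\|_2\lesssim t^{\de-1/4}$. The higher energy estimates on $[t/2,t]$ then give $\|\nb^kv\|_2\lesssim_kt^{1/4-k/2}$ for $k\ge1$. Interpolating with $k=2$ and $k=4$,
\begin{equation}\label{pointwise}
\sqrt t\,\|v-\bar u\|_\I+t\|\nb(v-\bar u)\|_\I\lesssim t^{\de/2}.
\end{equation}
We also have
\begin{equation}\label{weight}
\langle x\rangle\nb v\in L^2(\R^3\times(0,T)).
\end{equation}
To see this, test \eqref{NSb} with $\rho^2v$, where $\rho=\min\{\langle x\rangle,n\}$. Uniformly in $n$, we have $|\nb\rho|\le1$ and $|\beta\cdot\nb\rho|\lesssim\rho$, and $\rho^2$ is an $A_2$ weight. The last fact controls the part $-2(I-\PP)(v\cdot\nb\beta)$ of $\nb\pi$. The rest of the pressure has $L^2$ norm $O(\|v\|_4^2)$. Hence
\[
\partial_t\|\rho v\|_2^2+\|\rho\nb v\|_2^2\lesssim\|\rho v\|_2^2+\|v\|_4^4,\qquad\|v\|_4^4\lesssim t^{-3/4},
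\]
and \eqref{weight} follows.

\begin{lemma}\label{lem.persist}
\begin{enumerate}
\item[(a)] For some $T>0$ there is a $0$-pair with $v^1\ne v^2$.
\item[(b)] Let $v$ be an admissible $\beta$-flow on $[0,T]$. Let $\beta_n$ be backgrounds such that $\nb\beta_n$ is uniformly bounded and converges locally uniformly to $\nb\beta$. For large $n$ there are admissible $\beta_n$-flows $v_n$ on $[0,T]$ with the same datum as $v$, and $\|v_n-v\|_X\to0$.
\item[(c)] Let $v$ be an admissible $0$-flow on $[0,T]$ with datum $a$, and let $\phi_n\in C^\I_{c,\sigma}$ tend to $0$ in $H^3$. For large $n$ there are admissible $0$-flows $v_n$ on $[0,T]$ with data $a+\phi_n$, and $\|v_n-v-e^{t\Delta}\phi_n\|_X\to0$.
\end{enumerate}
\end{lemma}

\begin{proof}
In each case Lemma \ref{lem.inverse} corrects an approximate solution whose residual $f$ is small in $Y$.

(a) Using a Bogovskii correction, choose a datum $a$ which equals $\bar a$ near $0$. Let $h=e^{t\Delta}(a-\bar a)$ and $g=\bar u+h$. The residual $f=\bar u\cdot\nb h+h\cdot\nb\bar u+h\cdot\nb h$ satisfies $\|f\|_2\lesssim t^{-1/4}$. So $\|f\|_Y\to0$ as $T\to0$, and we obtain $v^1$.

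Next let $\zeta=t^{\lambda-1/2}W(x/\sqrt t)$ and $g=v^1+\zeta$. The residual is now $(v^1-\bar u+\zeta)\cdot\nb\zeta+\zeta\cdot\nb(v^1-\bar u)$. By \eqref{pointwise} it is $O(T^{\lambda-\de/2})$ in $Y$, whereas $\|\zeta\|_X\sim T^{\lambda-\de}$. For small $T$ the correction cannot cancel $\zeta$, and we obtain $v^2\neq v^1$.

(b) Take $g=v+\beta_n$. The residual $(\beta_n-\beta)\cdot\nb v+v\cdot\nb(\beta_n-\beta)$ tends to zero in $Y$, by \eqref{weight} and dominated convergence.

(c) Take $g=v+e^{t\Delta}\phi_n$. The residual is $O(\|\phi_n\|_{H^3})$ in $Y$.
\end{proof}

\subsection{A pair with anisotropic stress}

For a $\beta$-pair, let $m(t)$ be the trace-free part of $\int(v^1\otimes v^1-v^2\otimes v^2)(x,t)\,dx$. The following is the central step of the proof.

\begin{proposition}\label{prop.aniso}
There is a $0$-pair for which $m\not\equiv0$.
\end{proposition}

The use of a short, strong potential flow is borrowed from rapid distortion theory \cite{BatP} and from Coron's return method \cite{Coron}. Having no control at our disposal, we first show that a prescribed strain history can be approximated inside an unforced flow. For this we use the flexibility of Beltrami fields, in the spirit of \cite{EP}. Let $S=\operatorname{diag}(1,1,-2)$.

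\begin{lemma}\label{lem.euler}
Let $\gamma\in C^\I([0,T])$ and $\eta>0$. There is a solution $E\in\bigcap_kC([0,T];H^k)$ of the Euler equations, with $E(0)\in C_c^\I$, whose particle path $x(t)$ from the origin satisfies $|\nb E(x(t),t)-\gamma(t)S|\le\eta$ on $[0,T]$.
\end{lemma}

\begin{proof}
Let $k>0$, and let $h\in C_c^\I(-k,k)$ be such that $F(s)=\int h(r)e^{irs}\,dr$ is real. Set
\[
\Phi(x)=\frac1{2\pi k}\int_{|\xi|=k}\frac{h(\xi_3)}{k^2-\xi_3^2}\,e^{ix\cdot\xi}\,dS(\xi),\qquad b=\curl\curl(\Phi e_3)+k\curl(\Phi e_3).
\]
Then $\curl b=kb$. By stationary phase, $b$ and all its derivatives are $O(\langle x\rangle^{-1})$. The field $b$ is axisymmetric, and on the $x_3$-axis
\[
b=F(x_3)e_3,\qquad\nb b=-\tfrac12F'(x_3)S+\tfrac k2F(x_3)J,\qquad\text{where }Jx=e_3\times x .
\]
Define $s(t)$ by $s(0)=0$ and $s'=\exp(-2\int_0^t\gamma)$. Choose a smooth $F_0$ with $F_0(s(t))=s'(t)$, so that $F_0'(s(t))=-2\gamma(t)$. For each $k$, the available functions $F$ approximate every polynomial in $C^2_{\rm loc}$, as one sees by letting $h$ approach derivatives of a Dirac mass. Take $k$ small, and then $F$ close to $F_0$ near $[0,s(T)]$. Then $|\nb b-\gamma S|\le\eta/2$ along the path of $b$ from the origin.

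It remains to localize. Let $\chi_\rho$ be a standard cutoff at radius $\rho$, and put $b^\rho=k^{-1}\curl(\chi_\rho b)$. These fields are bounded in every $W^{j,\I}$. The field $\curl b^\rho-kb^\rho=k^{-1}\curl(\nb\chi_\rho\times b)$ is supported where $|x|\sim\rho$, and it is $O(\rho^{-2})$ with all derivatives. Hence
\[
\|\PP(b^\rho\cdot\nb b^\rho)\|_{H^3}=\big\|\PP\big((\curl b^\rho-kb^\rho)\times b^\rho\big)\big\|_{H^3}\lesssim\rho^{-3/2}.
\]
Let $E$ be the Euler solution with data $b^\rho$. The $H^3$ energy estimate for $E-b^\rho$ shows that, for large $\rho$, $E$ exists on $[0,T]$ and $\|E-b^\rho\|_{H^3}\lesssim\rho^{-3/2}$. Since $H^3\subset C^1$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop.aniso}]
\emph{Step 1: unequal energies on a plane.} Take the pair from Lemma \ref{lem.persist}(a), and a time $t_1$ at which $w=(v^1-v^2)(t_1)\ne0$. Splitting the Duhamel integral at $t_1/2$ gives
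\begin{equation}\label{fourier}
\langle\xi\rangle^2\Big|\mathcal F\int_0^{t_1}K_{t_1-s}*(f\otimes g)\,ds\Big|\lesssim_{t_1}\sup_{s\le t_1}\|f\|_2\|g\|_2+\sup_{t_1/2\le s\le t_1}\|f\|_{H^1}\|g\|_{H^1}.
\end{equation}
Thus, for any admissible $0$-flow, $\hat v(\xi,t_1)$ is continuous and $O(\langle\xi\rangle^{-2})$.

Choose $\xi^0\ne0$ with $\hat w(\xi^0)\ne0$. Since $\xi^0\cdot\hat w(\xi^0)=0$, there is a real unit vector $e\perp\xi^0$ with $e\cdot\hat w(\xi^0)\neq0$. We use no symmetry of $U$, so we may rotate coordinates to make $e=e_3$. Write $\xi=(\xi_h,\xi_3)$ and
\[
\mathcal E(v)=\int_{\R^2}|\xi_h|\,|\hat v_3(\xi_h,0,t_1)|^2\,d\xi_h .
\]
Let $\Theta\in C_c^\I(\R^2;\R^2)$ and $\theta=\partial_1\Theta_2-\partial_2\Theta_1$, and let $g\in C_c^\I(\R)$ have integral $1$. The fields
\[
\phi_n=\curl\big(n^{-1}g(x_3/n)(\Theta(x_h),0)\big)
\]
tend to zero in $H^3$, while $\hat\phi_{n,3}(\xi_h,0)=\hat\theta(\xi_h)$ for all $n$. Lemma \ref{lem.persist}(c) provides $0$-pairs $(v^1_n,v_n^2)$ with data $a+\phi_n$. Their Duhamel terms converge in the weighted norm of \eqref{fourier}. Therefore
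\[
\mathcal E(v_n^1)-\mathcal E(v_n^2)\to\mathcal E(v^1)-\mathcal E(v^2)+2\operatorname{Re}\int|\xi_h|e^{-t_1|\xi_h|^2}\hat w_3(\xi_h,0)\overline{\hat\theta(\xi_h)}\,d\xi_h .
\]
The last term pairs $\theta$ with a real, non-zero element of $L^2(\R^2)$. Such a function is not constant, so this term is a non-zero linear functional of $\Theta$. Choosing $\Theta$ and then $n$, and renaming, we have a $0$-pair on $[0,t_1]$ with $\mathcal E(v^1)\ne\mathcal E(v^2)$.

\medskip\emph{Step 2: a sudden strain.} Let $\mu>1$, and let $\gamma_0\in C_c^\I(0,1)$ have integral $\log\mu$. Put $\gamma(t)=\e^{-1}\gamma_0((t-t_1)/\e)$ and $\beta=\gamma(t)Sx$. Continue $v^1,v^2$ past $t_1$ as strong solutions of \eqref{NSb}. They satisfy
\[
\partial_t\|v\|_{H^1}^2+\|\nb v\|_{H^1}^2\lesssim|\gamma|\|v\|_{H^1}^2+\|v\|_{H^1}^6 .
\]
For small $\e$ they therefore exist on $[t_1,t_1+\e]$ and are bounded there in $L^\I H^1\cap L^2H^2$, uniformly in $\e$. So they form a $\beta$-pair on $[0,t_1+\e]$.

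Let $y^i$ be the divergence free solution of $\partial_ty+\beta\cdot\nb y+y\cdot\nb\beta+\nb\pi=0$ with $y^i(t_1)=v^i(t_1)$. The omitted terms $\Delta v^i-v^i\cdot\nb v^i$ are $O(\e^{1/2})$ in $L^1(t_1,t_1+\e;L^2)$, so $\|v^i-y^i\|_2=O(\e^{1/2})$. The energy identity for \eqref{NSb} gives, for fixed $\mu$,
\begin{equation}\label{work}
\Big[\|y^1\|_2^2-\|y^2\|_2^2\Big]_{t_1}^{t_1+\e}=-2\int_{t_1}^{t_1+\e}\gamma(t)\,S:m(t)\,dt+O(\e^{1/2}).
\end{equation}

Since $\beta$ is irrotational, it simply transports the vorticity of $y^i$. With $A_\mu=\operatorname{diag}(\mu,\mu,\mu^{-2})$, we get $\curl y^i(x,t_1+\e)=A_\mu(\curl v^i)(A_\mu^{-1}x,t_1)$, which is independent of $\e$. Let $\Omega=\xi\times\hat v^i(\xi,t_1)$. Plancherel's theorem and the substitution $\xi_3=\mu^{-3}|\xi_h|s$ give
\[
\frac{(2\pi)^3}\mu\|y^i(t_1+\e)\|_2^2=\frac1\mu\int\frac{|A_\mu\Omega|^2}{|A_\mu^{-1}\xi|^2}\,d\xi
=\iint\frac{(|\Omega_h|^2+\mu^{-6}|\Omega_3|^2)(\xi_h,\mu^{-3}|\xi_h|s)}{|\xi_h|(1+s^2)}\,ds\,d\xi_h .
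\]
We have $|\Omega|\lesssim\langle\xi_h\rangle^{-1}$, and $|\Omega_h|=|\xi_h||\hat v^i_3|$ when $\xi_3=0$. By dominated convergence, the right side tends to $\pi\mathcal E(v^i)$ as $\mu\to\I$. By Step 1, the left side of \eqref{work} is thus non-zero for some large $\mu$. Taking $\e$ small, we obtain a $\beta$-pair with $m\not\equiv0$. Set $T=t_1+\e$.

\medskip\emph{Step 3: removing the background.} By Lemmas \ref{lem.euler} and \ref{lem.persist}(b), there is a pair $(v^1,v^2)$ with $m\not\equiv0$ whose background is $\nb E(x(t),t)x$, for an Euler solution $E$ as in Lemma \ref{lem.euler}.

Let $L$ be large and $\nu=L^{-2}$. The Navier-Stokes solution $E^\nu$ with viscosity $\nu$ and data $E(0)$ exists on $[0,T]$, and $E^\nu\to E$ in $C([0,T];H^k)$ for every $k$ \cite{Kato,Con}. Let $x^\nu(t)$ be its particle path from the origin. Then $b_L(x,t)=LE^\nu(x/L,t)$ solves \eqref{NS}. The backgrounds
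\[
\beta_L(x,t)=b_L(Lx^\nu(t)+x,t)-b_L(Lx^\nu(t),t)
\]
converge to $\nb E(x(t),t)x$ in the sense of Lemma \ref{lem.persist}(b). We obtain $\beta_L$-pairs with $v^i_L\to v^i$ in $C([0,T];L^2)$. Put $H_L=v_L^1\otimes v_L^1-v_L^2\otimes v_L^2$, and let $m_L$ be the trace-free part of $\int H_L\,dx$.

The fields
\[
u_i(x,t)=b_L(x,t)+v_L^i(x-Lx^\nu(t),t)
\]
solve \eqref{NS} with the same compactly supported datum. They are admissible. Indeed, $b_L-e^{t\Delta}b_L(0)=O(t)$ in $H^2$, and a translation of size $O(t)$ changes $\nb^k(\bar u+e^{t\Delta}(a-\bar a))$ by $O(t^{3/4-k/2})$ in $L^2$. Both errors lie in $X$.

Suppose that, for all large $L$, the trace-free part of $\int G\,dx$ vanishes on $[0,T]$ for this $0$-pair. For every symmetric trace-free matrix $D$ we then have
\begin{equation}\label{cancel}
D:m_L(t)=-2\ip{Db_L(t)}{(u_1-u_2)(t)} .
\end{equation}
Let $\Psi(s)$, $0\le s\le t$, be the divergence free solution of
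\[
-\partial_s\Psi-\nu\Delta\Psi-E^\nu\cdot\nb\Psi+(\nb E^\nu)^T\Psi+\nb\pi=0,\qquad\Psi(t)=\PP(DE^\nu(t)).
\]
Energy estimates bound $\Psi$ in $H^4\subset W^{2,\I}$ by $C|D|$, uniformly in $\nu$ and $t$. The difference $u_1-u_2$ solves \eqref{NS} linearized at $b_L$, with zero data and force $-(\nb\cdot H_L)(x-Lx^\nu)$. Pairing it with $L\Psi(x/L,s)$ gives
\[
\ip{Db_L(t)}{(u_1-u_2)(t)}=\int_0^t\!\int H_L(x,s):\nb\Psi\big(x^\nu(s)+x/L,s\big)\,dx\,ds .
\]
Since $\nb\Psi$ is trace-free, \eqref{cancel} implies
\[
|m_L(t)|\le C\int_0^t|m_L(s)|\,ds+C\int_0^T\!\!\int\min\{1,|x|/L\}\,|H_L|\,dx\,ds .
\]
The tensors $H_L$ converge in $C([0,T];L^1)$, so the last term tends to zero and $m_L\to m$. Gr\"onwall's inequality gives $m\equiv0$, a contradiction.
\end{proof}

\subsection{Gluing}

We next insert arbitrarily many copies of an admissible flow into one solution. Forced non-unique solutions were glued into other domains in \cite{ABC2}. Here a small copy may become singular while a larger one is still in its unstable phase. So we control each copy using only the total energy of the others, and select the unstable directions by a shooting argument of Wa\.zewski type \cite{Waz}.

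\begin{proposition}\label{prop.glue}
Let $v$ be an admissible $0$-flow on $[0,T]$ with datum $a$, and let $E_*>0$. There are $C,\ell_*>0$ with the following property. Take finitely or countably many $\ell_j\le\ell_*$ and $x_j\in\R^3$, and put $d_j=\ell_j^{-3/5}$. Assume that the balls $B_{3d_j\ell_j}(x_j)$ are disjoint, and that $u_0=\sum_ja_{\ell_j}(\cdot-x_j)$ satisfies $\|u_0\|_2\le E_*$. Then there is a suitable Leray-Hopf solution $u$ with data $u_0$ such that each $u^{(j)}(x,t)=\ell_ju(x_j+\ell_jx,\ell_j^2t)$ satisfies
\begin{equation}\label{glue}
\sup_{t\le T}\int_{B_{d_j}}|u^{(j)}-v|^2+\int_0^T\!\!\int_{B_{d_j}}|\nb(u^{(j)}-v)|^2\le\frac C{d_j}.
\end{equation}
\end{proposition}

\begin{proof}
We use Leray's regularization $\partial_tu-\Delta u+\mathcal Ju\cdot\nb u+\nb\pi=0$, where $\mathcal J$ is a mollifier with compact support. It is globally well posed, and its solutions depend continuously on $L^2$ data in the energy norm.

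\medskip\emph{Step 1: little energy enters an empty region.} Let $d$ be large. Let $u$ solve the regularized system with mollification radius at most $1$, or let $u$ be a rescaled and translated admissible $0$-flow. Assume $\|u(s)\|_2^2\le d^{7/4}$. For $0\le s\le t\le T$ put
\[
e(\Omega)=\sup_{[s,t]}\int_\Omega|u|^2+\int_s^t\!\int_\Omega|\nb u|^2 .
\]
Consider the local energy identity with a cutoff at scale $d$ whose support is at distance $\gtrsim d$ from the complement of $\Omega\subset B_{4d}$. Split the pressure into a near part, estimated by the Calder\'on-Zygmund inequality, and a far part, which is $O(d^{7/4}d^{-3})$. With $e=e(\Omega)\lesssim d^{7/4}$, the time integrals of the absolute values of the flux terms are at most
\begin{equation}\label{flux}
C\big(td^{-2}e+t^{1/4}d^{-1}e^{3/2}+td^{-3/4}e^{1/2}\big)\le C\big(t^{1/4}d^{-1/8}e+t^{7/4}d^{-1}\big).
\end{equation}
Now let $\Omega\subset B_{3d}$ be a ball or an annulus, and $\Omega^+$ its $d/4$-neighborhood. Applying \eqref{flux} on $22$ successive sets between $\Omega^+$ and $\Omega$ gives
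\begin{equation}\label{empty}
e(\Omega)\le C\int_{\Omega^+}|u(s)|^2+Ct^{7/4}d^{-1}.
\end{equation}

\emph{Step 2: the approximate solutions.} Keep only the first $n$ copies. Let $v_j$ be the copy of $v$ at scale $\ell_j$ and center $x_j$. Let $\rho_j=C_1/d_j$, with $C_1$ fixed below, and take parameters
\[
\alpha_j\in\mathcal K_j:=\{\alpha\in H_-:\ -Q(\alpha)\le2\rho_j\}.
\]
Start the regularized system at a small time $s>0$ from $\sum_{j\le n}v_j(s)$ plus $n$ perturbations. In the variables of $u^{(j)}$, where the starting time is $s_j=s/\ell_j^2$, the $j$th perturbation is $s_j^{\de-1/2}\alpha_j(x/\sqrt{s_j})$. We take $s$ small depending on $n$, and then the mollification radius small depending on $s$.

Fix $j$, pass to these variables and drop the index. The total energy is at most $(E_*+1)^2d^{5/3}\le d^{7/4}$ if $\ell_*$ is small. By \eqref{empty}, at time $s$ each other copy has energy $O(s^{7/4})$ in $B_{5d/2}$, and so does $v$ in $B_{5d/2}\setminus B_{d/2}$. A second use of \eqref{empty} shows that $u$ and $v$ both satisfy
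\begin{equation}\label{annulus}
e(B_{9d/4}\setminus B_{3d/4})\le Ct/d,\qquad s\le t\le T.
\end{equation}
This holds for all values of all the parameters, with $C$ independent of $n$, $j$ and $C_1$.

The difference $z=u-v$ solves
\[
\partial_tz-\Delta z+\mathcal Ju\cdot\nb z+z\cdot\nb v+\nb\pi=(u-\mathcal Ju)\cdot\nb v .
\]
Let $\chi$ be a cutoff equal to $1$ on $B_d$ and supported in $B_{2d}$. Then
\begin{equation}\label{relative}
\partial_t\|\chi z\|_2^2+2\|\chi\nb z\|_2^2\le2\int\chi^2|\nb v||z|^2+r(t),\qquad\int_s^tr\le Ct/d .
\end{equation}
Here $r\geq0$ collects the flux terms, bounded by \eqref{flux} and \eqref{annulus}, and the terms containing $u-\mathcal Ju$. The latter tend to zero in $L^1(s,T)$ with the mollification radius, uniformly in the parameters. We also include in $r$ the constant $1/d$ and the terms containing $u-\mathcal Ju$ in the next computation.

Let $Z$ be $\chi z$ in similarity variables, and let $h(t)=\|t^{-\de}Z\|_2^2=t^{-\kappa}\|\chi z\|_2^2$. We repeat the proof of \eqref{lyap} with $g=v$, using \eqref{pointwise} and \eqref{relative}. The only new term is $O(\|Z\|^2_{L^2(B_R)})$, in the equation for $\ip Z{\psi_l}$. So there are $c,t_0>0$, depending only on $v$, such that
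\[
\mathcal W(t):=Q(t^{-\de}Z)-\int_s^t(t')^{-\kappa}r\,dt'\quad\text{satisfies}\quad\mathcal W'<-\frac h{8t}
\]
as long as $t\le t_0$ and $h\le c$. Since $\kappa<1$, we can fix $C_1$ so that $\int_s^{t_0}t^{-\kappa}r\,dt\le\rho/2$.

\medskip\emph{Step 3: shooting.} At time $s$ we have $t^{-\de}Z=\alpha+o(1)$ in $L^2$ as $s\to0$. Thus $h(s)\le C\rho$ and $\mathcal W(s)\le\rho$. Let $t_*$ be the first time at which $\mathcal W\le-\rho$, or $t_0$ if there is none. While $t\le t_*$ and $h\le c$, we have $\int_s^th\,dt'/t'\le16\rho$. By \eqref{relative}, $h'\le Ch/t+t^{-\kappa}r$, and so $h\le C\rho$. For small $\ell_*$ this is less than $c/2$. Hence $h\le C\rho$ on $[s,t_*]$, and $\mathcal W$ is strictly decreasing up to and slightly beyond $t_*$. It follows that $t_*$ depends continuously on $(\alpha_1,\dots,\alpha_n)$.

For each $j$, let $\Phi_j(\alpha_1,\dots,\alpha_n)\in H_-$ be the value of $P_-(t^{-\de}Z)$ at the corresponding time $t_*$. If $\alpha_j\in\partial\mathcal K_j$, then $t_*=s_j$, and so $\ip{\Phi_j}{\alpha_j}>0$. The map $(\Phi_1,\dots,\Phi_n)$ therefore has degree one on $\prod\mathcal K_j$, and it has a zero.

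At this zero, for every $j$, we have $Q(t^{-\de}Z)\ge0$ at $t_*$. Hence $\mathcal W(t_*)\ge-\rho/2$, which forces $t_*=t_0$. So $h\le C/d$ on $[s,t_0]$. Inserting this in \eqref{relative}, and using Gr\"onwall's inequality on $[t_0,T]$, gives \eqref{glue} on $[s_j,T]$ for all $j\le n$.

Finally let $n$ exhaust the copies, and send $s$ and the mollification radius to zero. The initial values converge to $u_0$ in $L^2$. By Leray's compactness argument, a subsequence converges to a suitable Leray-Hopf solution, and \eqref{glue} passes to the limit.
\end{proof}

\subsection{The lower bounds}

Let $(v^1,v^2)$ be the pair from Proposition \ref{prop.aniso}, with datum $a$. Shrinking $T$, we may assume that $\mathcal M:=\int_0^Tm\,dt\ne0$. Let $x_*=3e_1$. For $\varphi\in C_c^\I(B_{1/4};\R^3)$,
\[
\mathcal M:\nb\PP\varphi(x_*)=\int\nb(\mathcal M:\nb^2\Gamma)(x_*-x)\cdot\varphi(x)\,dx,\qquad\mathcal M:\nb^2\Gamma(x)=\frac{3\,x\cdot\mathcal Mx}{4\pi|x|^5}.
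\]
The last function is not constant on any open set. So we can fix $\varphi$ with $\mathcal M:\nb\PP\varphi(x_*)=1$. For two solutions with the same data, \eqref{mild} gives
\begin{equation}\label{test}
\ip{(u_1-u_2)(t)}\varphi=\int_0^t\!\int G(x,s):\nb e^{(t-s)\Delta}\PP\varphi(x)\,dx\,ds .
\end{equation}
The tensor $\nb\PP\varphi$ is trace-free, bounded and Lipschitz. It suffices to bound \eqref{test} from below.

\begin{proof}[Proof of Theorem \ref{thm.lower}(i) and (ii)]
A \emph{cluster of scale $\ell$} is a sum of $n=\lfloor\vartheta M^q\ell^{q-3}\rfloor$ translates of $a_\ell$, centered on a cubic lattice of spacing $7\ell^{2/5}$. It fits in a ball of radius $O(n^{1/3}\ell^{2/5})=O(\ell^{1/15})$. Since $a$ has compact support and $|a|\lesssim|x|^{-1}$, a cluster $f$ satisfies
\[
\alpha^q\,|\{|f|>\alpha\}|\le C\vartheta M^q\min\{(\alpha\ell)^q,(\alpha\ell)^{q-3}\},\qquad\|f\|_2^2=n\ell\|a\|_2^2\le C\vartheta M^q\ell^{q-2}.
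\]
For (i), let $u_0$ be one cluster around $x_*$, with $\ell^2T=t$. For (ii), let $u_0$ be a sum of clusters of scales $\ell_k$, contained in the balls $B_{2^{-k-3}}(x_*+2^{-k}e_1)$. Each $\ell_k$ is chosen small in terms of its predecessors.

In both cases $\|u_0\|_{\Lq}\le M$ for a small $\vartheta=\vartheta_q$, and $\|u_0\|_2$ is bounded in terms of $q$ and $M$. In (ii) this uses $2<q<3$ to sum over $k$. With $M_0=\vartheta_3^{-1/3}$ we have $n\ge\frac12\vartheta M^q\ell^{q-3}$ for small $\ell$. Let $u_i$ be the solution given by Proposition \ref{prop.glue} for $v=v^i$.

Consider one cluster, of scale $\ell$ and with centers $x_1,\dots,x_n$, and let $t=\ell^2T$. Let $f^c$ be the sum of the coarser clusters, which is fixed as $\ell\to0$. We require the finer clusters to have total energy at most $\ell^2$. The errors $o(1)$ below refer to $\ell\to0$ and are uniform in the finer clusters.

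In case (i) put $V=0$. In case (ii), where $n\to\I$, put $V(s)=e^{(s+N^{-2})\Delta}f^c$ with $N=\ell^{-1}n^{-1/2}$. Since $|\nb^ka|\lesssim|x|^{-1-k}$, we have, with constants depending on $f^c$,
\[
\|V\|_\I\lesssim N,\qquad\|\nb V\|_\I\lesssim N^2,\qquad\|V\|_4^4\lesssim N,\qquad\|f^c-V(0)\|_2^2\lesssim N^{-1}=o(n\ell).
\]
In both cases \eqref{split} shows that $y_i=u_i-V$ satisfies
\begin{equation}\label{total}
\|y_i(s)\|_2^2+2\int_0^s\|\nb y_i\|_2^2\le n\ell\big(\|a\|_2^2+o(1)\big),\qquad s\le t .
\end{equation}

Let $\eta\in(0,1)$. By the energy equality for $v^i$, there is $\rho$ such that
\[
\int_{B_\rho}|v^i(s)|^2+2\int_0^s\!\int_{B_\rho}|\nb v^i|^2\ge\|a\|_2^2-\eta^2,\qquad s\le T.
\]
By \eqref{glue}, and because $N\ell\to0$, the balls $B_{\rho\ell}(x_j)$ contribute at least $n\ell(\|a\|_2^2-\eta^2-o(1))$ to the left side of \eqref{total}. So $y_i(s)$ has energy at most $n\ell(\eta^2+o(1))$ outside these balls. Inside them, it differs from the copies of $v^i$ by $o(n\ell)$ in energy. Moreover, by Lemma \ref{lem.L1},
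\[
\|V\|_\I\|u_1-u_2\|_1=o(\ell^{-1})\,M^q\ell^{q-1}=o(n\ell).
\]
Decompose $G$ as in \eqref{Gsplit}, with $V$ in place of $V'$. We find that $G(s)$ is within $n\ell(C\eta+o(1))$, in $L^1$, of the sum of the $n$ rescaled copies of $(v^1\otimes v^1-v^2\otimes v^2)\mathbf 1_{B_\rho}$. Hence \eqref{test} gives
\[
\big|\ip{(u_1-u_2)(t)}\varphi-n\ell^3\big|\le n\ell^3\Big(C\eta+C\max_j|x_j-x_*|+o(1)\Big).
\]
Fix $\eta$ small. The right side is at most $\frac12n\ell^3$ for small $\ell$ in case (i), and for all large $k$ in case (ii). Since $n\ell^3\gtrsim_qM^qt^{q/2}$, this proves \eqref{lower}.
\end{proof}

Infinitely many clusters would leave $L^{3,\I}$. For (iii) we instead superpose small multiples of rescalings of $a$ at one point. Analyticity shows that making the multiple small costs only a power.

\begin{proof}[Proof of Theorem \ref{thm.lower}(iii)]
Strong solutions are analytic in time with values in $L^2$ \cite{Mas}. So $m$ is analytic, and $T\le1$ can be taken as small as we like while keeping $\mathcal M\ne0$. We choose $\varphi$ after $T$.

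\medskip\emph{Step 1: a holomorphic family.} Write $\phi=a-\bar a$, $h=e^{t\Delta}\phi$ and $v^i=\bar u+h+z^i$. For complex $|\theta|<2$ let
\[
\mathcal G(\theta,z)=-\theta(\bar u\cdot\nb h+h\cdot\nb\bar u)-(\theta h+z)\cdot\nb(\theta h+z).
\]
As a map into $Y$, $\mathcal G(\theta,\cdot)$ is small and has a small Lipschitz constant on bounded subsets of $X$ when $T$ is small. Hence
\[
z\mapsto z^i+\mathcal R_{\bar u}\big(\mathcal G(\theta,z)-\mathcal G(1,z^i)\big)
\]
is a contraction on the unit ball around $z^i$ in the complexification of $X$. Its fixed point $z^i_\theta$ is holomorphic in $\theta$, and $z_1^i=z^i$. For $\theta\in[0,1]$, the fields $v_\theta^i=\bar u+\theta h+z^i_\theta$ solve \eqref{NS} with data $\bar a+\theta\phi$. They satisfy \eqref{pointwise} uniformly, by the same smoothing argument as before.

Let $\mathcal K$ be the space with norm $\sup_{t\le T}t^{1/8}\|\cdot\|_4$. It contains $\bar u$, $h$ and $X$. For two solutions with the same data we have $G=u_1\otimes w+w\otimes u_2$. By \eqref{mild}, $w$ is bounded in $L^\I_tL^{4/3}$ by $C(\|u_1\|_{\mathcal K}+\|u_2\|_{\mathcal K})\|w\|_{L^\I_tL^2}$. Substituting \eqref{mild} once in the formula for $G$, we see that
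\begin{equation}\label{poly}
G\in L^1(\R^3\times(0,T))\text{ is a bounded polynomial in }(u_1,u_2,w)\in\mathcal K\times\mathcal K\times L^\I_tL^2 .
\end{equation}
Let $G_\theta$ be this polynomial evaluated on the pair $(v_\theta^1,v_\theta^2)$, and put
\[
I_\ell(\theta)=\int_0^T\!\!\int G_\theta(x,s):\big(\nb e^{\ell^2(T-s)\Delta}\PP\varphi\big)(x_*+\ell x)\,dx\,ds .
\]
These functions are holomorphic and uniformly bounded on $|\theta|<2$, and $I_\ell(1)\to1$ as $\ell\to0$. The harmonic measure of a slit $[0,\e]$ in this disc, seen from $1$, is at least $c/\log(1/\e)$. By the two-constants theorem there is $n_0\ge1$ such that
\begin{equation}\label{remez}
\max_{0\le\theta\le\e}|I_\ell(\theta)|\ge\e^{n_0}\qquad\text{for all }\e\le\tfrac12\text{ and all small }\ell .
\end{equation}

\emph{Step 2: superposition.} Choose $\de'\in(0,\de)$ so small that Lemma \ref{lem.inverse} holds with $\de'$ in place of $\de$, and that $4n_0\de'<\min\{\frac18,2\sigma-3\}$. Denote the corresponding spaces by $X'$ and $Y'$. Take $\ell_0$ small and $\ell_{k+1}=\ell_k^{1/\de'}$. For $k\ge1$, use \eqref{remez} to choose $\theta_k\in[0,\ell_k^{4\de'}]$ with $|I_{\ell_k}(\theta_k)|\ge\ell_k^{4n_0\de'}$. Put $\theta_0=1-\sum_{k\ge1}\theta_k$ and
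\[
u_0(x_*+\cdot)=\sum_{k\ge0}\theta_ka_{\ell_k}=\bar a+\sum_{k\ge0}\theta_k\phi_{\ell_k}.
\]
Then $u_0$ is supported in $B_1(x_*)$ and $|u_0|\lesssim|x-x_*|^{-1}$.

Rescale by $\ell_k$ around $x_*$. The datum becomes $\bar a+\theta_k\phi+\sum_{j\ne k}\theta_j\phi_{\mu_j}$, with $\mu_j=\ell_j/\ell_k$. Let $p$ be the heat extension of the last sum. For $i=0,1$ we have $|\nb^ie^{t\Delta}\phi_\mu|\lesssim(|x|+\sqrt t+\mu)^{-1-i}$. So, in similarity variables, the norm of $p$ in $W^{1,4}\cap W^{1,\I}$ is at most
\[
C\sum_{j\ne k}\theta_j\min\big\{1,(\sqrt t/\mu_j)^{1/4}\big\}\le C\Big((\ell_k/\ell_{k-1})^{1/4}+\sum_{j>k}\ell_j^{\de'}\Big)t^{3\de'/2}\le C\ell_k^{1/8}t^{3\de'/2}.
\]
In the same variables $v^i_{\theta_k}$ is bounded in $W^{1,4}$. Therefore $g=v^i_{\theta_k}+p$ satisfies \eqref{close} with $\de'$, uniformly in $k$, and its residual in \eqref{NS} is $O(\ell_k^{1/8})$ in $Y'$.

For large $k$, Lemma \ref{lem.inverse} gives exact solutions $v^i_{\theta_k}+p+z_i$ with $\|z_i\|_{X'}\lesssim\ell_k^{1/8}$. By \eqref{poly}, their tensor $G$ differs from $G_{\theta_k}$ by $O(\ell_k^{1/8})$ in $L^1$. Undo the scaling. We get solutions $u_1^k,u_2^k$ with data $u_0$ on $[0,t_k]$, where $t_k=\ell_k^2T$. They are continuous in $L^2$ and smooth for $t>0$, and we continue them as suitable Leray-Hopf solutions. By \eqref{test},
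\[
\big|\ip{(u_1^k-u_2^k)(t_k)}\varphi\big|\ge\ell_k^3\big(\ell_k^{4n_0\de'}-C\ell_k^{1/8}\big).
\]
By the choice of $\de'$, the right side divided by $t_k^\sigma$ tends to infinity.
\end{proof}

\end{document}
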